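\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\FDF}{\mathrm{FDF}}
\newcommand{\Z}{\mathbb Z}

\title{A Proof of the Fon-der-Flaass Conjecture on Tur\'an's (3,4)-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tur\'an's $(3,4)$-conjecture (1941) says that a 3-graph in which every four vertices span an edge has edge density at least $4/9-o(1)$. Fon-der-Flaass (1988) associated such a 3-graph with every orgraph having no induced oriented 4-cycle, and recovered in this way the examples of Tur\'an, Brown and Kostochka. For the 3-graphs of this class Razborov (2011) proved the bound $7/16-o(1)$. He obtained $4/9-o(1)$ when the underlying graph is complete multipartite or has edge density at least $2/3-\epsilon$.

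\bigskip
We prove the bound $4/9-o(1)$ for the whole class, which settles the Fon-der-Flaass conjecture. We also show that:
\begin{itemize}
\item every asymptotically optimal orgraph is close to one of the Tur\'an--Brown--Kostochka orgraphs;
\item for all large $n$, Tur\'an's example has the least number of edges among the $n$-vertex 3-graphs of the class.
\end{itemize}
The proofs do not use a computer.
\end{abstract}

\section{Introduction}

Tur\'an \cite{Tur} found how few edges a graph can have if it contains no independent set of a given size, and he raised the same question for hypergraphs. Its first case is still open. For a family $\mathcal H$ of 3-uniform hypergraphs ({\em 3-graphs}), let $\mathrm{ex}_{\min}(n;\mathcal H)$ be the least number of edges in an $n$-vertex 3-graph with no induced subgraph from $\mathcal H$, and put
$$
\pi_{\min}(\mathcal H)\df\lim_{n\to\infty}\frac{\mathrm{ex}_{\min}(n;\mathcal H)}{\binom n3}.
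$$
Tur\'an conjectured that $\pi_{\min}(I^3_4)=4/9$, where $I^3_4$ has four vertices and no edges. The strongest lower bounds come from computations in flag algebras \cite{flag}: $0.438334$ \cite{turan}, then $0.4385$ \cite{Bab}, and recently
\begin{equation}\label{record}
\pi_{\min}(I^3_4)\geq 0.442211,
\end{equation}
due to Jeong, Park, Im, Lee and Yang \cite{JPILY}.

\medskip
Brown \cite{Bro} and Kostochka \cite{Kos} showed that the density $4/9$ is attained by a large family of essentially different 3-graphs. Fon-der-Flaass \cite{Fon} placed all of them in one construction. It takes an oriented graph ({\em orgraph}) $\Gamma$ and forms the 3-graph $\FDF(\Gamma)$ of those triples on which $\Gamma$ has an isolated vertex or a vertex of out-degree 2. If $\Gamma$ has no induced oriented cycle $\vec C_4$, then $\FDF(\Gamma)$ contains no $I^3_4$. Fon-der-Flaass proved that these 3-graphs have density at least $3/7-o(1)$, and left open whether one of them could refute Tur\'an's conjecture.

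The statement that none of them does was named the {\em Fon-der-Flaass conjecture} by Razborov \cite{fdf}. He raised $3/7$ to $7/16$; Phan \cite{Phan} later gave an elementary proof of this bound. The main theorem of \cite{fdf} confirms the conjecture in two cases:
\begin{enumerate}
\item the graph underlying $\Gamma$ is complete multipartite;
\item that graph has edge density at least $2/3-\epsilon$, for a small absolute constant $\epsilon>0$.
\end{enumerate}
For arbitrary $\vec C_4$-free $\Gamma$, the best earlier bound we know of is the general bound \eqref{record}.

Our main result (Theorem \ref{main}) proves the Fon-der-Flaass conjecture in full. The inequality we obtain has an extra term that measures how far $\Gamma$ is from being out-regular. With its help we describe all asymptotically extremal orgraphs (Theorem \ref{stability}) and find the exact minimum number of edges of $\FDF(\Gamma)$ for large $n$ (Theorem \ref{exact}).

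There is also a consequence for 3-graphs that are not assumed to come from an orgraph. Razborov \cite{forb} used case 1 above to prove Tur\'an's conjecture for 3-graphs avoiding three induced subgraphs on five vertices, none of which occurs in the Tur\'an--Brown--Kostochka examples. Our theorem makes one of the three unnecessary (Theorem \ref{forbidden}). We do not improve \eqref{record} for general 3-graphs.

\bigskip
The starting identity and the plan of the proof are taken from \cite{fdf}: approximate the underlying graph by a complete tripartite one, and then find vertices of low out-degree in the two larger parts. We carry out both steps by other means, with error terms that are linear in the number of wrong pairs and small enough for all edge densities. The partition is chosen greedily, in the spirit of Erd\H{o}s's degree majorization as used by F\"uredi \cite{Fur}, and of pivoting in correlation clustering \cite{ACN}. In the second step we remove the edges inside the parts by symmetrization \cite{Zyk,MoS}, a tool that Phan \cite{Phan} applied to a different functional. The edges missing between the parts are then handled by a lemma of Babu, Jacob, Krithika and Rajendraprasad \cite{BJKR}, which is a bipartite analogue of a theorem of Chudnovsky, Seymour and Sullivan \cite{CSS}.

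\medskip
Section \ref{prel} fixes notation and states the results. In Section \ref{warm} we derive the basic identity and recall how it is used in the tripartite case. Theorem \ref{main} is proved in Section \ref{mainsec}, and the other three theorems in Section \ref{conseq}. Section \ref{concl} lists some open questions.

\section{Preliminaries}\label{prel}

An orgraph has no loops and at most one edge on every pair of vertices. We write $v\to w$ for an edge and $d^+(v)$ for the out-degree. Two vertices are {\em independent} if no edge joins them; in particular, every vertex is independent of itself. An orgraph is {\em $\vec C_4$-free} if it has no {\em induced} oriented 4-cycle. Two vertices are {\em twins} if they have the same in-neighbors and the same out-neighbors. Since $\vec C_4$ has no twins, adding a twin of a vertex preserves $\vec C_4$-freeness.

Following \cite{fdf}, let $\Gamma_K$ be the orgraph on $\Z_3\times\mathbb R$ with the edges
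$$
(a,x)\to(a+1,y)\quad\text{if }x+y<0,\qquad (a+1,y)\to(a,x)\quad\text{if }x+y>0.
$$
A {\em Kostochka orgraph} is the restriction of $\Gamma_K$ to $\Z_3\times S$, where $S\subseteq\mathbb R$ is finite and $x+y\neq0$ for all $x,y\in S$. The corresponding 3-graphs are the Tur\'an--Brown--Kostochka examples, and their density tends to $4/9$ as $|S|\to\infty$ \cite{Fon}. Tur\'an's own example on $n$ vertices comes from the blow-up of the oriented triangle with parts as equal as possible. We denote its number of edges by $T(n)$.

The proof of the main theorem uses one external result.

\begin{proposition}[{\cite[Lemma 5]{BJKR}}]\label{fas}
A bipartite orgraph with parts $X,Y$ and without oriented 4-cycles can be made acyclic by deleting at most as many edges as there are independent pairs in $X\times Y$.
\end{proposition}

\subsection{Notation}

Let $\Gamma=(V,E)$ be an orgraph on $n$ vertices. For $X,Y\subseteq V$ we put
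$$
p(X)\df\frac{|X|}{n},\qquad k(X)\df\frac{|E(\Gamma|_X)|}{n^2},\qquad
\nu(X,Y)\df\frac{|\{(x,y)\in X\times Y:\ x,y\text{ independent}\}|}{n^2}.
$$
Thus $\nu(X,X)=p(X)^2-2k(X)$. We write $\int_X\phi$ for $\frac1n\sum_{v\in X}\phi(v)$, omitting $X$ when $X=V$, and $y_+$ for $\max(y,0)$. Given disjoint sets $V_i$, we use the abbreviations $p_i=p(V_i)$, $k_i=k(V_i)$ and $\nu_{ij}=\nu(V_i,V_j)$.

Let $N(v)$ be the set of vertices {\em independent} of $v$, so that $v\in N(v)$. Put
\begin{gather*}
\alpha(v)\df d^+(v)/n,\qquad \beta(v)\df 1/3-\alpha(v),\qquad \nu(v)\df p(N(v)),\\
b(v)\df\nu(N(v),V\setminus N(v)),\qquad c(v)\df 2k(N(v)).
\end{gather*}
Counting edges, and counting triples that span exactly one edge, we get
\begin{equation}\label{means}
\int\nu=\frac13+2\int\beta,\qquad \int b=\int c.
\end{equation}

Finally, sample three vertices uniformly at random, with replacement. Let $\rho_3(\Gamma)$ be the probability that one of the three sends edges to both others, or one of the three is independent of both others. It differs from the edge density of $\FDF(\Gamma)$ by $O(1/n)$.

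\subsection{The conjecture and main results}

\begin{conjecture}[Fon-der-Flaass conjecture, \cite{fdf}]\label{conj}
If $\Gamma$ is a $\vec C_4$-free orgraph on $n$ vertices, then $\FDF(\Gamma)$ has edge density at least $4/9-o(1)$ as $n\to\infty$.
\end{conjecture}

We prove Conjecture \ref{conj} in the following stronger form.

\begin{theorem}\label{main}
Every finite $\vec C_4$-free orgraph $\Gamma$ satisfies
$$
\rho_3(\Gamma)\geq\frac49+\frac3{14}\int\beta^2 .
$$
\end{theorem}

\begin{theorem}\label{stability}
Let $\Gamma$ range over a sequence of $\vec C_4$-free orgraphs with $n\to\infty$ and $\rho_3(\Gamma)\to4/9$. Then $\Gamma$ can be made isomorphic to a Kostochka orgraph by deleting at most two vertices and changing $o(n^2)$ pairs.
\end{theorem}

\begin{theorem}\label{exact}
If $n$ is sufficiently large, then $\FDF(\Gamma)$ has at least $T(n)$ edges for every $\vec C_4$-free orgraph $\Gamma$ on $n$ vertices.
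\end{theorem}

Let $H_1,H_2,H_3$ be the 3-graphs obtained from the complete 3-graph on four vertices by adding a fifth vertex whose link is, respectively, a perfect matching, a 4-cycle, and $K_4$ minus an edge. The main result of \cite{forb} is $\pi_{\min}(I^3_4,H_1,H_2,H_3)=4/9$.

\begin{theorem}\label{forbidden}
$\pi_{\min}(I^3_4,H_1,H_3)=4/9$.
\end{theorem}

\section{Warm-up: the basic identity}\label{warm}

The two events in the definition of $\rho_3$ are disjoint. The first has probability $3\int\alpha^2$. The second says that at least two of the three pairs are independent. All three pairs are independent with probability $\int(\nu^2-c)$, and exactly two with probability $3\int c$. By \eqref{means},
$$
\rho_3=\int(3\alpha^2+\nu^2+b+c)\qquad\text{and}\qquad 3\int\alpha^2=3\int\beta^2+\frac23-\int\nu .
$$
Define
$$
h(y)\df\Big(y-\frac13\Big)\Big(\frac23-y\Big)=\frac1{36}-\Big(y-\frac12\Big)^2,\qquad
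F(v)\df h(\nu(v))-b(v)-c(v),\qquad f\df\int F .
$$
Then
\begin{equation}\label{basic}
\rho_3-\frac49=3\int\beta^2-f .
\end{equation}
This is the identity from \cite[Section 3]{fdf}, with $f$ written as an average over the vertices. We will often use the expansion
\begin{equation}\label{taylor}
h(p+y)=h(p)+y(1-2p-y).
\end{equation}

For a partition $V=V_0\cup V_1\cup V_2$, with empty parts allowed, put $d_i\df p_i-1/3$ and
$$
\delta\df\frac13-p_0=d_1+d_2 .
$$
Let $g(y)\df yh(y)$. Since $g(1/3+d)=d/9-d^3$ and $d_0+d_1+d_2=0$, we have
\begin{equation}\label{sumg}
g(p_0)+g(p_1)+g(p_2)=3d_1d_2\delta .
\end{equation}

Suppose for a moment that $\Gamma$ is a $\vec C_4$-free orientation of the complete tripartite graph with these parts, $V_0$ being the smallest. Then $f=3d_1d_2\delta\leq\frac34\delta^3$. As observed in \cite{fdf}, the orgraph on $V_1\cup V_2$ is acyclic. If we list its vertices so that every edge goes from a later vertex to an earlier one, the $i$th vertex has $\beta\geq\delta-(i-1)/n$. Hence $3\int\beta^2\geq\delta^3$, and $\rho_3\geq4/9$.

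For a general $\Gamma$, edges inside $V_1,V_2$ and independent pairs between them weaken this lower bound on $\int\beta^2$. But they also decrease $f$. We will show that, for a suitable partition, the second effect outweighs the first.

\section{Proof of the Main Theorem}\label{mainsec}

For disjoint sets $V_1,V_2\subseteq V$ and $r\geq0$, let
$$
P\df\max(p_1,p_2),\qquad \Lambda(r)\df\frac7{12}r^3-(P+r)(k_1+k_2)-r\nu_{12}.
$$
The proof consists of two independent statements about this quantity. Only the second uses $\vec C_4$-freeness.

\begin{theorem}\label{partition}
Let $\Gamma$ be an orgraph with $f>\frac32\int\beta^2$. Then there is a partition $V=V_0\cup V_1\cup V_2$ with $\delta>0$ and
$$
f-\frac32\int\beta^2\leq\frac97\Lambda(\delta).
$$
\end{theorem}

\begin{theorem}\label{low}
Let $\Gamma$ be $\vec C_4$-free, let $V_1,V_2\subseteq V$ be disjoint, and let $0\leq r\leq(p_1+p_2)/2$. Let $\alpha_{12}(v)$ be the number of out-neighbors of $v$ in $V_1\cup V_2$, divided by $n$. Then
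$$
\int_{V_1\cup V_2}(r-\alpha_{12})_+^2\geq\Lambda(r).
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{basic}, we have to show that $f\leq\frac{39}{14}\int\beta^2$. We may assume $f>\frac32\int\beta^2$ and take the partition given by Theorem \ref{partition}. Since $\alpha\leq\alpha_{12}+p_0$, we have $\beta\geq\delta-\alpha_{12}$. Also $\delta\leq1/3\leq(p_1+p_2)/2$. Theorem \ref{low} with $r=\delta$ now gives $\Lambda(\delta)\leq\int\beta^2$, and $\frac32+\frac97=\frac{39}{14}$.
\end{proof}

\subsection{Finding a good partition}

Here we prove Theorem \ref{partition}. Informally, $V_1$ will be $N(u)$ for a vertex $u$ maximizing $F$. The value $F(u)$ records the edges inside $V_1$ and the independent pairs leaving it, so by maximality every vertex of $V_1$ is charged for these defects. The part $V_2$ is found in the same way among the remaining vertices, with a penalty that keeps the second choice away from the first. On $V_0$ we estimate $F$ directly.

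\medskip
\noindent{\bf The first part.}
Let $u$ maximize $F$, and put $V_1\df N(u)$. Since $h(p_1)\geq F(u)\geq f>0$,
\begin{equation}\label{p1}
1/3<p_1<2/3 .
\end{equation}
For a vertex $z$ and a part $V_i$, let
$$
y_i(z)\df p(N(z)\cap V_i),\qquad b_i(z)\df\nu(N(z)\cap V_i,\,V_i\setminus N(z)).
$$
Directly from the definitions,
\begin{equation}\label{bi}
b_i(z)\geq y_i(z)(p_i-y_i(z))-k_i .
\end{equation}
For $z\notin V_1$ put $F'(z)\df F(z)-p_1y_1(z)$. We have $\int_{V_1}F\leq p_1F(u)$, $c(u)=2k_1$ and $b(u)=\int_{V\setminus V_1}y_1$. Therefore
\begin{equation}\label{first}
f\leq g(p_1)-2p_1k_1+\int_{V\setminus V_1}F' .
\end{equation}

\medskip
\noindent{\bf The second part.}
Let $v$ maximize $F'$ on $V\setminus V_1$. Put
$$
V_2\df N(v)\setminus V_1,\qquad V_0\df V\setminus(V_1\cup V_2),\qquad q\df y_1(v).
$$
Then $\nu(v)=p_2+q$, $c(v)\geq2k_2$, and $b(v)\geq b_1(v)+\nu(V_2,V_1\setminus N(v))+\nu_{02}$. By \eqref{taylor},
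\begin{equation}\label{second}
F'(v)\leq h(p_2)-2k_2-\nu_{02}+R,
\end{equation}
where
$$
R\df q(p_0-p_2-q)-b_1(v)-\nu(V_2,V_1\setminus N(v)).
$$
We need two bounds on $R$. From \eqref{bi},
\begin{equation}\label{R1}
R\leq q(2p_0-1)+k_1 .
\end{equation}
Since $\nu_{12}\leq qp_2+\nu(V_2,V_1\setminus N(v))$, we also have
\begin{equation}\label{R2}
p_2R\leq-(p_2-p_0)\nu_{12}\qquad\text{if }p_2\geq p_0 .
\end{equation}

\begin{claim}\label{sizes}
$p_2>1/4$ and $p_0<1/3$.
\end{claim}
\begin{proof}
Bound $F'$ in \eqref{first} by $F'(v)$, and use \eqref{second}, \eqref{R1} and $1-p_1\leq2p_1$. This gives
\begin{equation}\label{crude}
0<f\leq g(p_1)+(1-p_1)\big(h(p_2)+q(2p_0-1)\big).
\end{equation}
Write $p_1=1/2+x$. By \eqref{p1}, $g(p_1)\leq p_1/36-x^2/3$, and so
$$
\frac5{144}(1-p_1)-g(p_1)\geq\frac{1-18x+96x^2}{288}>0 .
$$
Hence $h(p_2)+q(2p_0-1)>-5/144$.

If $p_0>1/2$, then $q\leq p_1$ gives
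$$
h(p_2)+q(2p_0-1)\leq h(p_2)+p_1(1-2p_1-2p_2)=h(p_1+p_2)-p_1^2\leq\frac1{36}-\frac19<-\frac5{144},
$$
a contradiction. So $p_0\leq1/2$, and $h(p_2)>-5/144=h(1/4)$. This implies $p_2>1/4$.

Suppose now that $p_0\geq1/3$. Then $p_1<5/12$ and $p_2\leq1/3-d_1$, whence $h(p_2)\leq-d_1(1/3+d_1)<-h(p_1)$. The right-hand side of \eqref{crude} is then less than $(2p_1-1)h(p_1)<0$, which is again a contradiction.
\end{proof}

\noindent{\bf The remaining vertices.}
We introduce two parameters, to be fixed later. Call a pair $(\ell,\mu)$ {\em admissible} if
\begin{equation}\label{adm}
0\leq\ell\leq1/3,\qquad 0\leq\mu\leq1,\qquad (1+\mu)p_i+\ell\geq1-2p_0\quad(i=1,2).
\end{equation}

\begin{claim}\label{rest}
If $(\ell,\mu)$ is admissible, then every $z\in V_0$ satisfies
$$
F'(z)\leq h(p_0)+\frac\ell2\big(\nu(z)-p_0+y_1(z)+y_2(z)\big)+p_2y_2(z)+\mu(k_1+k_2).
$$
\end{claim}
\begin{proof}
Let $s\df\frac12-\frac\ell4-p_0>0$. Let $\omega(y)\df y(2s-y)$ for $y\leq s$, and $\omega(y)\df s^2$ for $y\geq s$. The function $\omega$ is non-decreasing and concave, and $\omega(0)=0$, so it is subadditive on $[0,\infty)$. Write $y_i=y_i(z)$. By \eqref{taylor} and $\nu(z)-p_0\leq y_1+y_2$,
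\begin{equation}\label{omega1}
h(\nu(z))-h(p_0)-\frac\ell2(\nu(z)-p_0)\leq\omega(\nu(z)-p_0)\leq\omega(y_1)+\omega(y_2).
\end{equation}
Next, for $i=1,2$,
\begin{equation}\label{omega2}
\omega(y)\leq\Big(p_i+\frac\ell2\Big)y+\mu y(p_i-y)\qquad(0\leq y\leq p_i).
\end{equation}
For $y\leq s$ this holds because $\mu\leq1$ and, by \eqref{adm}, $2s\leq(1+\mu)p_i+\ell/2$. It extends to $y>s$ because the right-hand side is non-decreasing on $[0,p_i]$. Finally, \eqref{bi} gives
$$
b(z)\geq\mu(b_1(z)+b_2(z))\geq\mu\sum_{i=1}^2\big(y_i(p_i-y_i)-k_i\big).
$$
Substitute this, \eqref{omega1} and \eqref{omega2} into $F'(z)\leq h(\nu(z))-b(z)-p_1y_1$.
\end{proof}

Put $w\df d_0^2+d_1^2+d_2^2$, so that $\sum_ip_i^2=1/3+w$. We have
$$
\int\nu=\nu_{00}+2\nu_{01}+2\nu_{02}+2\nu_{12}+p_1^2+p_2^2-2(k_1+k_2),
$$
and hence, by \eqref{means},
$$
\int_{V_0}(\nu-p_0+y_1+y_2)=\nu_{00}+2\nu_{01}+2\nu_{02}-p_0^2\leq2\int\beta-w+2(k_1+k_2).
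$$
So Claim \ref{rest} implies
$$
\int_{V_0}F'\leq g(p_0)+\ell\int\beta-\frac{\ell w}2+p_2\nu_{02}+(\mu p_0+\ell)(k_1+k_2).
$$
Insert this and $\int_{V_2}F'\leq p_2F'(v)$ into \eqref{first}, and apply \eqref{second}. The terms with $\nu_{02}$ cancel. Using \eqref{sumg} and $\ell\beta\leq\frac32\beta^2+\frac16\ell^2$, we obtain for every admissible pair
\begin{equation}\label{master}
0<f-\frac32\int\beta^2\leq3d_1d_2\delta-\frac\ell6(3w-\ell)-\sum_{i=1}^2(2p_i-\mu p_0-\ell)k_i+p_2R .
\end{equation}

\begin{claim}\label{p2}
$p_2>1/3$.
\end{claim}
\begin{proof}
Assume $p_2\leq1/3$, and take $\mu=1$, $\ell=(2p_1-1)_+$. For $\mu=1$ the last condition in \eqref{adm} reads $\ell\geq2p_{3-i}-1$, so this pair is admissible.

We have $d_1d_2\delta\leq0$. Since $3w\geq\frac92d_1^2\geq2d_1-\frac13=2p_1-1$, we also have $3w\geq\ell$. By \eqref{R1} and Claim \ref{sizes}, $p_2R\leq p_2k_1$. So the right-hand side of \eqref{master} is at most
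$$
-(3p_1-1-\ell)k_1-(2p_2-p_0-\ell)k_2=-\min(3p_1-1,\,p_1)\,k_1-\min(2p_2-p_0,\,4p_2+p_0-1)\,k_2 .
$$
This is non-positive by \eqref{p1} and Claim \ref{sizes}, contradicting \eqref{master}.
\end{proof}

\noindent{\bf The choice of parameters.}
We now know that $d_1,d_2>0$. Put
$$
D\df3\delta\in(0,1],\qquad t\df|d_1-d_2|/\delta\in[0,1),\qquad Q\df\min(p_1,p_2),\qquad M\df P-p_0 .
$$
In these coordinates,
$$
p_0=\frac{1-D}3,\qquad Q=\frac13+\frac D6(1-t),\qquad M=\frac D6(3+t),\qquad P+\delta=\frac{2+3D+Dt}6 .
$$
Choose
$$
\ell\df\frac32w=3(d_1^2+d_1d_2+d_2^2)=\frac{D^2}{12}(3+t^2),\qquad \mu\df\frac{M-\ell}Q .
$$
This pair is admissible. Indeed, $\ell\leq1/3$, and $\ell\leq M$ gives $\mu\geq0$. The inequality $\ell\geq3(P-1/3)^2\geq2P-1=M-Q$ gives $\mu\leq1$. Finally, $(1+\mu)Q+\ell=Q+M=1-2p_0$.

Since $3d_1d_2\delta=\frac34\delta^3(1-t^2)$ and $3w-\ell=\ell$, the bounds \eqref{master} and \eqref{R2} yield
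\begin{equation}\label{almost}
0<f-\frac32\int\beta^2\leq\frac34\theta\delta^3-\gamma(k_1+k_2)-(Q-p_0)\nu_{12},
\end{equation}
where
$$
\theta\df1-t^2-\frac D{24}(3+t^2)^2,\qquad \gamma\df2Q-\mu p_0-\ell .
$$
From $p_0/Q\leq3p_0=1-D$ we get
\begin{equation}\label{gamma}
\gamma\geq2Q-(1-D)M-D\ell .
\end{equation}
In particular $\gamma\geq2Q-M\geq0$, so \eqref{almost} forces $\theta>0$. Clearly $\theta\leq1$.

\begin{claim}\label{numbers}
$Q-p_0\geq\frac97\theta\delta$ and $\gamma\geq\frac97\theta(P+\delta)$.
\end{claim}
\begin{proof}
We have $Q-p_0=\delta(3-t)/2$ and $\theta\leq1-t^2$. The first inequality follows from
$$
\frac{3-t}2-\frac97(1-t^2)=\frac{3-7t+18t^2}{14}>0 .
$$

For the second, \eqref{gamma} expands to
$$
12\gamma\geq8-2D+6D^2-3D^3-(6D-2D^2)t-D^3t^2 .
$$
Since $\theta\leq1-\frac38D-(1+\frac D4)t^2$, we also have
$$
336\cdot\frac97\theta(P+\delta)=72\theta(2+3D+Dt)\leq(72-27D)(2+3D+Dt)-(72+18D)(2+3D)t^2 .
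$$
Therefore $336\big(\gamma-\frac97\theta(P+\delta)\big)\geq A_0-A_1t+A_2t^2$, where
\begin{align*}
A_0&=80-218D+249D^2-84D^3,\\
A_1&=240D-83D^2,\\
A_2&=144+252D+54D^2-28D^3 .
\end{align*}
Writing $D=2/3+x$, where $x\leq1/3$, we find
$$
A_0=\frac{184}9+2x+81x^2-84x^3\geq\frac{184}9+2x+53x^2>20 .
$$
The function $A_1$ increases on $[0,1]$, so $0\leq A_1\leq157$. Also $A_2-2A_1\geq144-228D+166D^2>0$. Consequently,
$$
A_0-A_1t+A_2t^2\geq20-A_1(t-2t^2)\geq20-\frac{157}8>0 .
$$
This proves the claim.
\end{proof}

By \eqref{almost} and Claim \ref{numbers}, $0<f-\frac32\int\beta^2\leq\frac97\theta\Lambda(\delta)$. As $0<\theta\leq1$, Theorem \ref{partition} follows. \qed

\subsection{Finding many low out-degrees}

Here we prove Theorem \ref{low}. The difficulty is that an oriented 4-cycle between $V_1$ and $V_2$ is allowed once it has a chord, and one chord can serve many cycles. We therefore get rid of the chords first. When weight is moved from one end of a chord to the other, the weighted number of chords is a concave quadratic function of the amount moved. This concavity is enough to absorb the convexity of the out-degree term.

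\medskip
Let
$$
\psi(y)\df2\int_{r/2}^{r}(\tau-y)_+\,d\tau .
$$
Then $\psi(y)\leq(r-y)_+^2$ and $-r\leq\psi'\leq0$. The derivative $\psi'$ is 2-Lipschitz, so $\psi(y)-y^2$ is concave.

Consider non-negative weights $x=(x_v)$ on $V_1\cup V_2$ such that $V_i$ has total weight $p_i$. For $v\in V_i$, let $a_x(v)$ be the total weight of the out-neighbors of $v$ in $V_{3-i}$. Define
$$
\Psi(x)\df\sum_vx_v\psi(a_x(v))+P\sum_{i=1}^2\ \sum_{\substack{v,v'\in V_i\\ v\to v'}}x_vx_{v'}
+r\sum_{\substack{(v,v')\in V_1\times V_2\\ \text{independent}}}x_vx_{v'} .
$$
Let $x^0$ give every vertex the weight $1/n$. Then $\alpha_{12}\geq a_{x^0}$ and $\int_{V_1\cup V_2}(\alpha_{12}-a_{x^0})=k_1+k_2$. Hence
$$
\int_{V_1\cup V_2}(r-\alpha_{12})_+^2\geq\int_{V_1\cup V_2}\psi(a_{x^0})-r(k_1+k_2)=\Psi(x^0)-(P+r)(k_1+k_2)-r\nu_{12}.
$$
It remains to prove that $\Psi(x^0)\geq\frac7{12}r^3$.

\medskip
\noindent{\bf Removing the edges inside the parts.}
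Suppose that two vertices $u,u'$ of positive weight lie in the same part, say $V_1$, and are joined by an edge. Add $s$ to $x_u$ and subtract $s$ from $x_{u'}$, where $-x_u\leq s\leq x_{u'}$. For $v\in V_1$ the value $a_x(v)$ does not change. For $v\in V_2$ it changes by $\epsilon_vs$, with $\epsilon_v\in\{-1,0,1\}$. As a function of $s$, the new value of $\Psi$ is thus an affine function plus
$$
\sum_{v\in V_2}x_v\big(\psi(a_x(v)+\epsilon_vs)-s^2\big)-(P-p_2)s^2 .
$$
This is concave in $s$. So we can move the whole weight of one of $u,u'$ to the other without increasing $\Psi$.

Start from $x^0$ and repeat this step while possible. The support shrinks each time. We end with weights $x$ that are multiples of $1/n$, satisfy $\Psi(x)\leq\Psi(x^0)$, and whose support spans no edge inside $V_1$ or $V_2$.

Replace every vertex $v$ by $nx_v$ twins. The result is a bipartite $\vec C_4$-free orgraph $\Gamma'$ with parts of sizes $|V_1|,|V_2|$. In a bipartite orgraph every 4-cycle is induced, so $\Gamma'$ has no oriented 4-cycles at all. Let $n\alpha'(v)$ be the out-degree in $\Gamma'$, and let $n^2\nu'$ be the number of independent pairs between its two parts. Then
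\begin{equation}\label{final}
\Psi(x)=\frac1n\sum_{v\in V(\Gamma')}\psi(\alpha'(v))+r\nu' .
\end{equation}

\medskip
\noindent{\bf The bipartite case.}
By Proposition \ref{fas}, the vertices of $\Gamma'$ can be listed so that at most $n^2\nu'$ edges go from an earlier vertex to a later one. Fix $\tau\in[0,r]$. Since $2\tau\leq p_1+p_2$, we can choose numbers $\xi_v\in[0,1/n]$ with sum $2\tau$ such that, whenever $\xi_v>0$, all earlier vertices $v'$ have $\xi_{v'}=1/n$. Then
$$
\frac1n\sum_v(\tau-\alpha'(v))_+\geq\sum_v\xi_v(\tau-\alpha'(v))=2\tau^2-\sum_{v\to v'}\frac{\xi_v}n .
$$
The edges $v\to v'$ with $v'$ later than $v$ contribute at most $\nu'$ to the last sum. Every other edge contributes $\xi_v\xi_{v'}$. These products add up to at most $\tau^2$, because $\Gamma'$ is bipartite and $\sum_v\xi_v=2\tau$. Thus
$$
\frac1n\sum_v(\tau-\alpha'(v))_+\geq\tau^2-\nu' .
$$
Integrating over $\tau$ and using \eqref{final}, we get
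$$
\Psi(x^0)\geq\Psi(x)\geq2\int_{r/2}^r(\tau^2-\nu')\,d\tau+r\nu'=\frac7{12}r^3 .
$$
This proves Theorem \ref{low}, and with it Theorem \ref{main}. \qed

\section{Proofs of the Remaining Results}\label{conseq}

Given a partition $V=V_0\cup V_1\cup V_2$, call a pair of vertices {\em wrong} if it is an edge inside a part or an independent pair meeting two parts.

\subsection{Extremal orgraphs: proof of Theorem \ref{stability}}

Theorem \ref{main} gives $\int\beta^2=o(1)$. Hence $\int\nu=1/3+o(1)$ by \eqref{means}, and $f=o(1)$ by \eqref{basic}. Since $h(y)=\frac13(y-\frac13)-(y-\frac13)^2$, it follows that
$$
\int\big((\nu-1/3)^2+b+c\big)=o(1).
$$
So all but $o(n)$ vertices have $\nu=1/3+o(1)$ and $b=o(1)$. Let $u$ be one of them. Since $b(u)=o(1)$, we can find another one, $v\notin N(u)$, with $p(N(u)\cap N(v))=o(1)$.

The sets $N(u)$, $N(v)\setminus N(u)$ and the rest of $V$ have size $n/3+o(n)$ each. There are at most $(b(u)+b(v))n^2=o(n^2)$ independent pairs between them. Because $\int\nu=1/3+o(1)$, there are also only $o(n^2)$ edges inside them. After deleting at most two vertices and changing $o(n^2)$ pairs, we may therefore assume that $\Gamma$ is an orientation of the complete tripartite graph with parts $V_a$ $(a\in\Z_3)$ of size $m=\lfloor n/3\rfloor$. The modified orgraph has $o(n^4)$ induced copies of $\vec C_4$, and $\sum_v|d^+(v)-m|=o(n^2)$.

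For $v\in V_a$, let $\phi(v)$ be its number of out-neighbors in $V_{a+1}$, and $\phi'(v)$ its number of in-neighbors in $V_{a-1}$. Since $d^+(v)=\phi(v)+m-\phi'(v)$,
\begin{equation}\label{phi}
\sum_v|\phi(v)-\phi'(v)|=o(n^2).
\end{equation}
List every part so that $\phi$ does not increase. Let $M_a$ be the $m\times m$ zero-one matrix of the edges going from $V_a$ (rows) to $V_{a+1}$ (columns). Let $L_a$ be obtained from $M_a$ by pushing the ones in each row to the left; it is a Young diagram. We write $\approx$ for equality of matrices up to $o(n^2)$ entries.

We first show that $M_a\approx L_{a+1}^T$. For two rows $i<i'$ of $M_a$, let $s_{ii'}$ be the number of columns with 0 in row $i$ and 1 in row $i'$. At least as many columns have the opposite pattern, so these two rows give at least $s_{ii'}^2$ induced copies of $\vec C_4$. Thus $\sum s_{ii'}^2=o(n^4)$, and $\sum s_{ii'}=o(n^3)$ by the Cauchy--Schwarz inequality. If pushing the ones of column $j$ to the top changes $2t_j$ entries, then this column contributes at least $t_j^2$ to $\sum s_{ii'}$. Hence $\sum_jt_j=o(n^2)$. The column sums of $M_a$ are the values of $\phi'$ on $V_{a+1}$, so \eqref{phi} gives $M_a\approx L_{a+1}^T$.

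The matrices $L_a$ and $M_a$ have the same row sums, and in both $L_a$ and $L_{a+1}^T$ the ones of each row stand on the left. Therefore $L_a\approx L_{a+1}^T$. Going around $\Z_3$, we get $L_0\approx L_1^T\approx L_2\approx L_0^T$. Let $L$ be the entrywise minimum of $L_0$ and $L_0^T$. It is a symmetric Young diagram, and $M_a\approx L$ for all $a$.

Let $\lambda_1\geq\dots\geq\lambda_m$ be the row sums of $L$, and put $x_i\df i-\lambda_i-1/2$. These numbers are distinct. If $L_{ij}=1$, then $j\leq\lambda_i$ and $i\leq\lambda_j$, so $x_i+x_j\leq-1$. If $L_{ij}=0$, then $j>\lambda_i$ and $i>\lambda_j$, so $x_i+x_j\geq1$. Replacing each $M_a$ by $L$ thus gives the Kostochka orgraph with $S=\{x_1,\dots,x_m\}$. \qed

\subsection{The exact bound: proof of Theorem \ref{exact}}

Let $\Gamma$ minimize the number $e$ of edges of $\FDF(\Gamma)$ among $\vec C_4$-free orgraphs on $n$ vertices, and let $n\to\infty$. Since $e\leq T(n)$, Theorem \ref{main} gives $\rho_3=4/9+o(1)$ and $\int\beta^2=o(1)$. By Theorem \ref{stability}, there is a partition with $p_i=1/3+o(1)$ and $o(n^2)$ wrong pairs.

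\medskip
\noindent{\bf Every vertex lies in few wrong pairs.}
Replacing one vertex by a twin of another cannot decrease $e$. So any two degrees in $\FDF(\Gamma)$ differ by $O(n)$, and every degree is $(4/9+o(1))n^2/2$. Up to $O(1/n)$, the degree of $v$ divided by $n^2/2$ equals
$$
\alpha(v)^2+2\int_{\{z:\,z\to v\}}\alpha+\nu(v)^2+2b(v)
=\frac49+\beta(v)^2+\Big(\nu(v)-\frac13\Big)^2+2b(v)-2\int_{\{z:\,z\to v\}}\beta .
$$
The last integral is $o(1)$. Hence $\nu(v)=1/3+o(1)$ and $b(v)=o(1)$, uniformly in $v$. By \eqref{bi}, which holds for any partition, $y_i(v)(p_i-y_i(v))=o(1)$ for all $i$. So $N(v)$ differs from one of the three parts in $o(n)$ vertices. Move every $v$ to this part. Each vertex that changes its part was in $\Omega(n)$ wrong pairs, so only $o(n)$ vertices do. Now every vertex lies in $o(n)$ wrong pairs.

\medskip
\noindent{\bf Counting the edges.}
Let there be $K'$ wrong pairs inside the parts and $K''$ between them, and put $K=K'+K''$. The number $e$ is $\sum_v\binom{d^+(v)}2$ plus the number of triples spanning at most one edge. All but $o(n)K'$ triples inside the parts span at most one edge. A wrong pair between $V_i$ and $V_j$ is the only wrong pair in $(2/3-o(1))n$ triples inside $V_i\cup V_j$, and each of these spans one edge. Thus
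\begin{equation}\label{count}
e\geq\sum_v\binom{d^+(v)}2+\sum_i\binom{|V_i|}3-o(n)K'+\Big(\frac23-o(1)\Big)nK'' .
\end{equation}

Let $m=\lfloor n/3\rfloor$, $j_v=m-d^+(v)$ and $s_i=|V_i|-m$, and read binomial coefficients as polynomials in the upper argument. We have
$$
\binom{m-j}2=\binom m2-mj+\binom{j+1}2,\qquad \sum_vj_v=nm-\binom n2+\sum_i\binom{|V_i|}2-K'+K'' .
$$
Moreover, $\binom{m+s}3-m\binom{m+s}2-\binom s3$ is an affine function of $s$, and $\sum_is_i=n-3m$. So \eqref{count} takes the form
\begin{equation}\label{count2}
e-C(n)\geq\sum_v\binom{j_v+1}2+\sum_i\binom{s_i}3+\Big(\frac13-o(1)\Big)nK,
\end{equation}
where $C(n)$ depends only on $n$. For Tur\'an's example the same count is an equality, with $K=0$, $j_v\in\{-1,0\}$ and $s_i\in\{0,1\}$. Hence $C(n)=T(n)$.

We must show that the right-hand side of \eqref{count2} is non-negative. Note that $\binom{j+1}2\geq j_+^2/2$ for every integer $j$. Assume $s_0\leq s_1\leq s_2$ and put $\Delta=-s_0$. If $\Delta\leq0$, all terms are non-negative. So let $\Delta\geq1$; then $\binom{s_0}3=-\binom{\Delta+2}3$. If $s_1<0$, then $s_2=n-3m+\Delta+|s_1|$. It follows that $\binom{s_1}3+\binom{s_2}3\geq0$, except when $(s_0,s_1,s_2)=(-1,-1,2)$, where this sum is $-1$.

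Suppose first that $K\geq1$. We have $j_v\geq\Delta-n\alpha_{12}(v)$ and $\Delta=o(n)$. Theorem \ref{low} with $r=\Delta/n$ gives
$$
\sum_v(j_v)_+^2\geq\frac7{12}\Delta^3-\Big(\frac13+o(1)\Big)nK .
$$
The right-hand side of \eqref{count2} is then at least
$$
\frac7{24}\Delta^3-\binom{\Delta+2}3-1+\Big(\frac16-o(1)\Big)nK .
$$
The first three terms together are bounded from below by an absolute constant, so this is positive for large $n$.

Suppose now that $K=0$. In the exceptional case $(-1,-1,2)$ we have $\sum_i\binom{s_i}3=-2$ and $\sum_v\binom{j_v+1}2\geq\sum_vj_v=3$, which suffices. Otherwise we use the fact that $V_1\cup V_2$ spans an acyclic orgraph (Proposition \ref{fas}). Listing its vertices as in Section \ref{warm}, we see that the $i$th one has $j_v\geq\Delta-i+1$. Thus
$$
\sum_v\binom{j_v+1}2\geq\sum_{j=1}^\Delta\binom{j+1}2=\binom{\Delta+2}3\geq-\sum_i\binom{s_i}3 .
$$
In all cases $e\geq T(n)$. \qed

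\subsection{Forbidden subgraphs: proof of Theorem \ref{forbidden}}

The reduction below is Razborov's \cite[Section 3]{forb}. He needs $H_2$ only to make the auxiliary orgraph complete multipartite, which Theorem \ref{main} no longer requires. The upper bound $4/9$ holds because $H_1$ and $H_3$ are not induced subgraphs of $\FDF(\Gamma_K)$ \cite[Section 2]{forb}. For the lower bound we use the following consequence of Ramsey-type theorems.

\begin{proposition}[{\cite[Section 3]{forb}}]\label{ramsey}
Let $G$ be a 3-graph on $\{1,\dots,m\}$ and let $\eta>0$. Every sufficiently large 3-graph $\widehat G$ in which induced copies of $G$ have density at least $\eta$ contains distinct vertices $a_1,b_1,\dots,a_m,b_m$ such that, for all distinct $i,j,k$:
\begin{enumerate}
\item a triple with one vertex in each of $\{a_i,b_i\}$, $\{a_j,b_j\}$, $\{a_k,b_k\}$ is an edge of $\widehat G$ if and only if $ijk\in E(G)$;
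\item $a_ib_ia_j\in E(\widehat G)$ if and only if $a_ib_ib_j\in E(\widehat G)$.
\end{enumerate}
\end{proposition}

Suppose that there are arbitrarily large 3-graphs $\widehat G$ of density at most $4/9-2\epsilon$ with no induced $I^3_4$, $H_1$ or $H_3$. By Theorem \ref{main}, we can fix $m$ so that $\FDF(\Gamma)$ has density greater than $4/9-\epsilon$ for every $\vec C_4$-free $\Gamma$ on $m$ vertices. By averaging, at least an $\epsilon$ fraction of the $m$-vertex induced subgraphs of $\widehat G$ have density at most $4/9-\epsilon$. So Proposition \ref{ramsey} applies to some such $G$ and some $\widehat G$.

Define $\Gamma$ on $\{1,\dots,m\}$ by letting $i\to j$ when $a_ib_ia_j\notin E(\widehat G)$. It is an orgraph, because $\{a_i,b_i,a_j,b_j\}$ spans an edge. If $i,j$ are independent, these four vertices span a complete 3-graph. For distinct $i,j,k$ we have the following.
\begin{itemize}
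\item If $i\to j$ and $i\to k$, then $ijk\in E(G)$, because $\{a_i,b_i,a_j,a_k\}$ spans an edge.
\item If $i$ is independent of $j$ and of $k$, then $ijk\in E(G)$. Indeed, we may assume that $j\to k$ is not an edge. If $ijk\notin E(G)$, then $\{a_i,b_i,a_j,b_j,a_k\}$ induces $H_1$.
\item If $j\to k\to i$ and $i,j$ are independent, then $ijk\notin E(G)$. Otherwise the same five vertices induce $H_3$.
\end{itemize}
By the third property, an induced $\vec C_4$ in $\Gamma$ would give a copy of $I^3_4$ in $G$. So $\Gamma$ is $\vec C_4$-free. By the first two, $G$ contains $\FDF(\Gamma)$. This contradicts the choice of $m$. \qed

\section{Conclusion}\label{concl}

The Fon-der-Flaass construction yields no 3-graphs of asymptotic density below $4/9$, and asymptotically it yields no extremal examples other than the known ones. Tur\'an's conjecture itself remains open. A natural next step would be to remove $H_3$ from Theorem \ref{forbidden}. This calls for a version of Theorem \ref{low} in which induced 4-cycles are allowed, provided that each of them contains an additional 3-edge.

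We have not tried to optimize the constant $3/14$ in Theorem \ref{main}. It cannot exceed 2: the orgraph on $\{1,\dots,n\}$ in which $i\to j$ whenever $i-j$ is positive and odd has $\rho_3\to1/2$ and $\int\beta^2\to1/36$. We do not know whether 2 is the right value, or whether Theorem \ref{exact} holds for every $n$.

\end{document}
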